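\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\De}{\Delta}
\newcommand{\pd}{\partial}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\spec{spec}
\DeclareMathOperator\sgn{sgn}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\numberwithin{equation}{section}

\begin{document}

\title{Explicit closed manifolds with simple Laplace spectrum}
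\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of writing down a closed Riemannian manifold all of whose Laplace eigenvalues are simple. Uhlenbeck proved in 1976 that generic metrics have this property but, as F\"urst, Hekkelman and Leimbach have recently pointed out, no explicit example has been produced since. We give one in every dimension $d\geq4$. The metrics are locally homogeneous and are given by a one-line formula whose coefficients can be taken to be algebraic numbers. The eigenvalues are the values of an irrational quadratic form plus the energy levels of an asymmetric top, and we separate them by an arithmetic argument. We also show that no manifold finitely covered by a homogeneous space has simple spectrum. As an application of the explicit formulas, we bound all the spectral gaps of our algebraic examples from below, and show that some of them are exponentially small.
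\end{abstract}

\maketitle

\section{Introduction}

The multiplicity of Laplace eigenvalues is a classical subject in spectral geometry, in which perturbation theory, representation theory and arithmetic all have a role.

This paper deals with manifolds whose multiplicities are as small as they can be. Throughout, a closed manifold is smooth, compact, connected, of positive dimension and without boundary. Given a Riemannian metric on it, we denote by
\[
0=\la_0<\la_1\leq\la_2\leq\cdots
\]
the numbers $\la$ for which $\De u+\la u=0$ has a nontrivial solution, repeated according to multiplicity.

\begin{definition}\label{D.simple}
A closed Riemannian manifold has {\em simple spectrum} if $\la_j<\la_{j+1}$ for all $j\geq0$.
\end{definition}

By a celebrated theorem of Uhlenbeck~\cite{Uhlen} (see also~\cite{BU}), the metrics with simple spectrum form a residual set on every closed manifold of dimension $d\geq2$. The proof relies on Baire's theorem, and says nothing about any particular metric. In fact, F\"urst, Hekkelman and Leimbach~\cite{FHL} observe that, fifty years later, not a single explicit example has been produced. The purpose of this paper is to provide such examples.

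Let us explain where the difficulty lies. One has to exclude infinitely many coincidences between eigenvalues at once. Of course one can try to remove them one after another through an infinite sequence of perturbations, each chosen in view of the previous ones, but by an explicit metric we mean one that is given by a closed formula with specified constants. This calls for exact information on the whole spectrum. Such information usually comes from symmetry, and symmetry creates multiplicities. Indeed, we will see in Theorem~\ref{T.homog} that a manifold finitely covered by a homogeneous space never has simple spectrum. This disposes of flat manifolds, spherical space forms, compact Lie groups and compact symmetric spaces. It is also essential that the manifold be smooth and closed, since a rectangle of sides $1$ and $2^{1/4}$ obviously has simple Dirichlet spectrum.

The closest earlier results concern metrics with symmetries, for which one asks instead that the eigenspaces be irreducible. This holds for generic invariant metrics in the case of free torus actions~\cite{CJLS} and of finite groups~\cite{MS}, and Schueth~\cite{Schueth} proved it for generic left-invariant metrics on a class of compact Lie groups that includes~$\SO(3)$. There are also concrete homogeneous spaces with irreducible eigenspaces~\cite{PR,LR}. On a homogeneous space, however, every nonzero eigenvalue is multiple.

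Our starting point is the argument that Enciso, Garc\'\i a-Ruiz and Peralta-Salas~\cite{EGP} used to show that inverse localization fails on non-arithmetic flat tori. They write the quadratic form that gives the spectrum as
\begin{equation}\label{split}
Q(k)=\sum_r\be_r\,Q_r(k)\,,
\end{equation}
with integer forms~$Q_r$ and rationally independent numbers~$\be_r$, so that one coincidence of eigenvalues splits into one equation for each~$r$~\cite[Lemmas~4.2 and~6.1]{EGP}. When all the coefficients of~$Q$ are independent, this recovers the well known fact that only the degeneracy $k\mapsto-k$ survives. To remove it one would like to divide the torus by $x\mapsto-x$, but this map has fixed points. We will make it act freely by attaching a copy of~$\SO(3)$ to each point of the torus. The fiber brings in large multiplicities of its own, which we break by an irrational twist and by giving it the metric of an asymmetric top. The energy levels of the top are no longer integers, but they are totally real algebraic integers, and this turns out to be enough for a splitting like~\eqref{split} to work.

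To state the results we need some notation. Let $E_1,E_2,E_3$ be the generators of the rotations about the coordinate axes of~$\RR^3$, that is, $E_jy:=\ep_j\times y$ with $\{\ep_j\}$ the canonical basis, and let $\si_j:=e^{\pi E_j}$ be the corresponding half-turns. On $\SO(3)$ we consider the left-invariant vector fields~$X_j$ and the right-invariant vector field~$Y$ given by
\[
X_jf(R):=\frac d{dt}\Big|_{t=0}f(Re^{tE_j})\,,\qquad Yf(R):=\frac d{dt}\Big|_{t=0}f(e^{tE_3}R)\,.
\]
For $d\geq4$ we set $n:=d-3$ and $\TT^n:=(\RR/2\pi\ZZ)^n$. The involution
\[
\tau(x,R):=(-x,\si_1R)
\]
of $\TT^n\times\SO(3)$ has no fixed points, so
\[
M_d:=\big(\TT^n\times\SO(3)\big)/\tau
\]
is a closed $d$-dimensional manifold. Given $\te>0$, the $d$ vector fields
\begin{equation}\label{frame}
\begin{gathered}
\te\,\pd_{x_1}+\te^2\pd_{x_2}+\cdots+\te^n\pd_{x_n}+\te^{n+1}Y\,,\qquad \pd_{x_2}\,,\ \dots\,,\ \pd_{x_n}\,,\\
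\sqrt\te\,X_1\,,\qquad \sqrt{\te+1}\,X_2\,,\qquad\sqrt{\te+2}\,X_3
\end{gathered}
\end{equation}
are everywhere independent, and $\tau$ preserves each of them up to a sign. Declaring them orthonormal therefore defines a metric~$g_\te$ on~$M_d$.

The main theorem says that this metric has simple spectrum for concrete values of the parameter:

\begin{theorem}\label{T.main}
Let $d\geq4$. Suppose that $\te=2^{1/p}$ for a prime $p>2d-4$, or that $\te>0$ is transcendental. Then $(M_d,g_\te)$ has simple spectrum.
\end{theorem}

For instance, $\te=\pi$ works in all these dimensions, and $\te=2^{1/5}$ works when $d=4$. The four-dimensional example is easy to picture (Remark~\ref{R.product}). It is the Riemannian product of an interval of length~$\pi/\te$ and an asymmetric top, in which each of the two boundary components has been glued to itself by a half-turn. The axes of the two half-turns make an angle~$\pi\te$.

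The metrics $g_\te$ belong to a larger family. Take $a=(a_1,a_2,a_3)\in(0,\infty)^3$ and a real $n\times(n+1)$ matrix $B=(b_{ij})$ whose first $n$ columns are linearly independent. We let $g_{B,a}$ be the metric on~$M_d$ for which the fields
\begin{equation}\label{frameB}
Z_i:=\sum_{j=1}^nb_{ij}\,\pd_{x_j}+b_{i,n+1}Y\quad(1\leq i\leq n)\,,\qquad \sqrt{a_j}\,X_j\quad(1\leq j\leq3)
\end{equation}
are orthonormal, and associate with it the quadratic form
\[
Q_B(k):=|Bk|^2\,,\qquad k\in\ZZ^{n+1}\,.
\]
In this family, just as for flat tori, integer forms and typical forms behave in opposite ways:

\begin{theorem}\label{T.main2}
For Lebesgue almost every $(B,a)$, the manifold $(M_d,g_{B,a})$ has simple spectrum. If $Q_B$ is proportional to a form with integer coefficients, its multiplicities are unbounded for every~$a$.
\end{theorem}

We do not obtain explicit examples in dimensions~2 and~3, nor simply connected ones, and those cases remain open. In dimension~3 we can give an explicit one-parameter family of metrics that have simple spectrum with at most countably many exceptions (Proposition~\ref{P.d3}), but we cannot name a good value of the parameter.

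An advantage of having algebraic coefficients is that simplicity becomes quantitative. We will show in Theorem~\ref{T.gaps} that, for $\te=2^{1/p}$, the gaps at a large energy~$\la$ are at least $e^{-C\la\log\la}$. We will also see that infinitely many of them are smaller than $e^{-c\sqrt\la}$, so they are invisible to asymptotic expansions in powers of~$\la$.

Here is the plan of the paper. Sections~\ref{S.spectrum} and~\ref{S.top} are preparatory: they contain the computation of the spectrum of~$g_{B,a}$ and two facts about the asymmetric top. Theorem~\ref{T.main} is proved in Section~\ref{S.simple}, where we also discuss three-manifolds. Section~\ref{S.homog} deals with quotients of homogeneous spaces and Section~\ref{S.main2} with Theorem~\ref{T.main2}. The estimates for the gaps are given in Section~\ref{S.gaps}.

\section{Spectral theory of twisted products}
\label{S.spectrum}

In this section we express the spectrum of $(M_d,g_{B,a})$ in terms of the form~$Q_B$ and of a sequence of finite matrices.

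We first recall some standard facts about the representations of~$\SO(3)$, see e.g.~\cite{BtD,LL}. The irreducible ones are the spaces~$V_\ell$ of complex homogeneous harmonic polynomials of degree $\ell\geq0$ on~$\RR^3$, with the action $\rho_\ell(R)h:=h\circ R^{-1}$ and the $L^2$~product of the unit sphere, which we take to be linear in the first argument. The operators $J_j:=i\,d\rho_\ell(E_j)$ are Hermitian and satisfy
\begin{equation}\label{Casimir}
J_1^2+J_2^2+J_3^2=\ell(\ell+1)\,.
\end{equation}
Setting $J_\pm:=J_1\pm iJ_2$, there is an orthonormal basis $\{e_m\}_{m=-\ell}^\ell$ of~$V_\ell$ such that
\begin{equation}\label{ladder}
J_3e_m=m\,e_m\,,\qquad J_\pm e_m=\sqrt{\ell(\ell+1)-m(m\pm1)}\;e_{m\pm1}\,.
\end{equation}
The operator $\rho_\ell(\si_i)$ commutes with~$J_i$ and anticommutes with $J_j$ for $j\neq i$. In particular, $\rho_\ell(\si_1)e_m$ is a multiple of~$e_{-m}$. Moreover,
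\begin{equation}\label{parity}
\rho_\ell(\si_3)e_m=(-1)^me_m\,,\qquad \rho_\ell(\si_1)e_0=(-1)^\ell e_0\,,
\end{equation}
the latter because on the sphere $e_0$ is a multiple of the Legendre polynomial~$P_\ell(y_3)$.

The Hamiltonian of the top is the Hermitian operator
\[
H_\ell(a):=a_1J_1^2+a_2J_2^2+a_3J_3^2
\]
on~$V_\ell$, which makes sense for all $a\in\RR^3$. To label the eigenvalues of~$M_d$, we let $\cK$ be the set of pairs $(k,\ell)\in\ZZ^{n+1}\times\ZZ$ such that
\[
\ell\geq|k_{n+1}|\,,\qquad\text{and $\ell$ is even if $k=0$,}
\]
where $(k,\ell)$ is identified with $(-k,\ell)$.

\begin{proposition}\label{P.spec}
The spectrum of $(M_d,g_{B,a})$, with multiplicities, consists of the numbers
\[
Q_B(k)+\mu\,,
\]
where $(k,\ell)$ ranges over~$\cK$ and $\mu$ over the $2\ell+1$ eigenvalues of~$H_\ell(a)$, counted with multiplicity.
\end{proposition}

\begin{proof}
We work on the double cover $\TT^n\times\SO(3)$ and with complex-valued functions, which does not affect the multiplicities. As $Y$ is at each point a linear combination of the fields~$X_j$, the exterior product of the fields~\eqref{frameB} is a nonzero constant multiple of $\pd_{x_1}\wedge\cdots\wedge\pd_{x_n}\wedge X_1\wedge X_2\wedge X_3$. Hence the Riemannian measure is a Haar measure of the compact group $\TT^n\times\SO(3)$. The flows of the fields~\eqref{frameB} are left or right translations, so these fields are divergence-free and
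\[
\De=\sum_{i=1}^nZ_i^2+\sum_{j=1}^3a_jX_j^2\,.
\]

For $k\in\ZZ^{n+1}$, $\ell\geq|k_{n+1}|$ and $v\in V_\ell$, set
\[
\phi_{k,\ell,v}(x,R):=e^{i(k_1x_1+\cdots+k_nx_n)}\,\big\langle\rho_\ell(R)v,\,e_{-k_{n+1}}\big\rangle\,.
\]
By the Peter--Weyl theorem, $v\mapsto\phi_{k,\ell,v}$ is an isomorphism of~$V_\ell$ onto a space of functions~$\cW_{k,\ell}$, and $L^2(\TT^n\times\SO(3))$ is the orthogonal sum of these spaces. Since $d\rho_\ell(E_j)=-iJ_j$, we have
\[
Y\phi_{k,\ell,v}=ik_{n+1}\,\phi_{k,\ell,v}\,,\qquad X_j\phi_{k,\ell,v}=-i\,\phi_{k,\ell,J_jv}\,.
\]
Thus $-\De$ preserves~$\cW_{k,\ell}$, and acts on it as $Q_B(k)+H_\ell(a)$ acts on~$V_\ell$.

The functions on~$M_d$ are the $\tau$-invariant functions on the cover. Now
\[
\phi_{k,\ell,v}\circ\tau(x,R)=e^{-i(k_1x_1+\cdots+k_nx_n)}\,\big\langle\rho_\ell(R)v,\,\rho_\ell(\si_1)e_{-k_{n+1}}\big\rangle\,,
\]
so composition with~$\tau$ exchanges $\cW_{k,\ell}$ and~$\cW_{-k,\ell}$. If $k\neq0$, the map $\phi\mapsto\phi+\phi\circ\tau$ is then an isomorphism of~$\cW_{k,\ell}$ onto the invariant part of $\cW_{k,\ell}\oplus\cW_{-k,\ell}$, and it commutes with~$\De$. By~\eqref{parity}, $\tau$ acts on $\cW_{0,\ell}$ as multiplication by~$(-1)^\ell$, so this space contributes exactly when $\ell$ is even.
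\end{proof}

\begin{remark}\label{R.product}
The metric $g_{B,a}$ is locally the product of a flat metric and a left-invariant metric on~$\SO(3)$, so it is locally homogeneous. To see this, write $Z_i=\sum_{j\leq n}b_{ij}(\pd_{x_j}+\omega_jY)$ with $\omega\in\RR^n$. The substitution $R=e^{(\omega\cdot x)E_3}R'$ on $\RR^n\times\SO(3)$ turns $\pd_{x_j}+\omega_jY$ into~$\pd_{x_j}$ and preserves the fields~$X_j$. In the case of $(M_4,g_\te)$, a fundamental domain is $0\leq x\leq\pi$, the flat metric is $\te^{-2}dx^2$, and the identifications on the boundary are $(0,R')\sim(0,\si_1R')$ and $(\pi,R')\sim(\pi,e^{-2\pi\te E_3}\si_1R')$.
\end{remark}

\section{The asymmetric top and totally real algebraic integers}
\label{S.top}

We will use two properties of the operators~$H_\ell(a)$. The first one is the classical fact that an asymmetric top has no degenerate levels at a fixed integer angular momentum (see e.g.~\cite[\S103]{LL}). For generic~$a$ it is proved, also by means of tridiagonal matrices, in~\cite[Theorem~4.1]{Schueth}. Since we need it for a specific value of~$a$, we include a proof.

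\begin{lemma}\label{L.top}
If $a_1,a_2,a_3$ are distinct real numbers, all the eigenvalues of $H_\ell(a)$ are simple.
\end{lemma}

\begin{proof}
The abelian group $\{I,\si_1,\si_2,\si_3\}$ acts on~$V_\ell$ and commutes with~$H_\ell(a)$. An eigenspace of dimension at least two would therefore contain two independent vectors $v,v'$ that transform under this group by characters $\chi,\chi'$. As $\si_1\si_2=\si_3$, the character $\chi\chi'$ cannot equal~$-1$ at all three half-turns. After a cyclic permutation of the axes, we may then assume that $\chi(\si_3)=\chi'(\si_3)$. By~\eqref{parity}, this means that $v$ and~$v'$ are both combinations of the vectors~$e_m$ with $m$ of one and the same parity.

In view of~\eqref{Casimir}, one can write
\begin{equation}\label{tridiag}
H_\ell(a)=a_3J_3^2+\frac{a_1+a_2}2\big[\ell(\ell+1)-J_3^2\big]+\frac{a_1-a_2}4\big(J_+^2+J_-^2\big)\,.
\end{equation}
On the span of the vectors $e_m$ of a fixed parity this is a tridiagonal matrix. None of the entries next to the diagonal vanishes, by~\eqref{ladder} and because $a_1\neq a_2$. An eigenvector of such a matrix is determined recursively by the eigenvalue and its first component, so $v$ and~$v'$ cannot be independent.
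\end{proof}

The second property is arithmetic. An algebraic number is {\em totally real}\/ if all its conjugates over~$\QQ$ are real. These numbers form a field, because they are the algebraic numbers that every automorphism of~$\overline\QQ$ maps into~$\RR$. Let us single out the operator
\[
A_\ell:=H_\ell(0,1,2)=J_2^2+2J_3^2\,.
\]
For example, the eigenvalues of $A_1$ are $1,2,3$, and those of~$A_2$ are $3,6,9$ and $6\pm2\sqrt3$.

\begin{lemma}\label{L.real}
Each eigenvalue of~$A_\ell$ is a totally real algebraic integer of degree at most $2\ell+1$, and all its conjugates lie in $[0,2\ell(\ell+1)]$.
\end{lemma}

\begin{proof}
Harmonicity is a system of linear equations over~$\QQ$ for the coefficients of a polynomial, so the elements of~$V_\ell$ with integer coefficients form a lattice of rank $2\ell+1$ that spans~$V_\ell$. The operator
\[
A_\ell=-(y_3\pd_{y_1}-y_1\pd_{y_3})^2-2(y_1\pd_{y_2}-y_2\pd_{y_1})^2
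\]
preserves this lattice. Its characteristic polynomial is therefore monic, of degree $2\ell+1$ and with integer coefficients. All the roots are in $[0,2\ell(\ell+1)]$, since $A_\ell$ is Hermitian and $0\leq A_\ell\leq2\ell(\ell+1)$ by~\eqref{Casimir}.
\end{proof}

\section{Independent coefficients and simplicity of the spectrum}
\label{S.simple}

We shall now prove a somewhat more general version of Theorem~\ref{T.main}. Let us call a number $\te>0$ {\em admissible}\/ if there is no nonconstant polynomial $P\in\ZZ[t]$ of degree at most $2n+2=2d-4$ such that $P(\te)$ is a totally real algebraic number. In other words, $\te,\te^2,\dots,\te^{2n+2}$ must be rationally independent modulo the field of totally real numbers. This condition replaces the independence of the coefficients~$\be_r$ in~\eqref{split}.

\begin{theorem}\label{T.adm}
If $\te$ is admissible, $(M_d,g_\te)$ has simple spectrum.
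\end{theorem}

\subsection{Proof of the theorem}

Comparing~\eqref{frame} with~\eqref{frameB}, we see that $g_\te=g_{B,a}$ with $a=(\te,\te+1,\te+2)$ and
\[
Q_B(k)=(k_1\te+k_2\te^2+\cdots+k_{n+1}\te^{n+1})^2+\sum_{j=2}^nk_j^2\,.
\]
By~\eqref{Casimir}, $H_\ell(a)=\te\,\ell(\ell+1)+A_\ell$, and $A_\ell$ has no repeated eigenvalues by Lemma~\ref{L.top}. Proposition~\ref{P.spec} then shows that the spectrum of~$g_\te$, with multiplicities, is the family of numbers
\begin{equation}\label{eigen}
\la(k,\ell,\mu):=P_{k,\ell}(\te)+\sum_{j=2}^nk_j^2+\mu\,,\qquad (k,\ell)\in\cK\,,\quad\mu\in\spec A_\ell\,,
\end{equation}
where each label $(k,\ell,\mu)$ is counted once and
\[
P_{k,\ell}(t):=\ell(\ell+1)\,t+(k_1t+k_2t^2+\cdots+k_{n+1}t^{n+1})^2\,.
\]
We have to check that different labels give different numbers.

Assume that $\la(k,\ell,\mu)=\la(k',\ell',\mu')$. The polynomial $P:=P_{k,\ell}-P_{k',\ell'}$ has integer coefficients and degree at most $2n+2$, and
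\[
P(\te)=\sum_{j=2}^n(k_j'^2-k_j^2)+\mu'-\mu
\]
is totally real by Lemma~\ref{L.real}. As $\te$ is admissible, $P$ must be constant, and in fact $P=0$ because $P(0)=0$.

The coefficient of~$t$ in~$P$ is $\ell(\ell+1)-\ell'(\ell'+1)$, so $\ell=\ell'$. What is left is the identity
\[
(k_1t+\cdots+k_{n+1}t^{n+1})^2=(k_1't+\cdots+k_{n+1}'t^{n+1})^2
\]
in the integral domain~$\ZZ[t]$, which forces $k'=\pm k$. Thus $(k,\ell)$ and $(k',\ell')$ are the same element of~$\cK$, and~\eqref{eigen} now yields $\mu=\mu'$. This proves Theorem~\ref{T.adm}.

Theorem~\ref{T.main} follows from this and the next observation.

\begin{lemma}\label{L.adm}
Positive transcendental numbers are admissible, and so is $2^{1/p}$ for any prime $p>2n+2$.
\end{lemma}

\begin{proof}
Let $P\in\ZZ[t]$ be nonconstant and of degree at most $2n+2$. If $\te$ is transcendental, then so is~$P(\te)$.

If $\te=2^{1/p}$, the field $\QQ(\te)$ has degree~$p$ by Eisenstein's criterion, so $P(\te)$ is irrational. Since $p$ is prime, $\QQ(P(\te))=\QQ(\te)$. If $P(\te)$ were totally real, the same would then be true of~$\te$. But $p>2$, so the conjugate $e^{2\pi i/p}\te$ is not real.
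\end{proof}

\subsection{The case of three-manifolds}

Part of the argument survives in dimension~3 if one replaces the top by the Mathieu operator. We will use Ince's theorem~\cite{Ince}: for real $q\neq0$ and any~$\nu$, the equation $f''+(\nu-q\cos2z)f=0$ does not have two independent $2\pi$-periodic solutions.

The two commuting involutions
\[
(x,y,z)\mapsto(x+\pi,-y,-z)\,,\qquad(x,y,z)\mapsto(-x,y+\pi,\pi-z)
\]
generate a group of order four that acts freely on~$\TT^3$. The quotient~$M_3$ is the Hantzsche--Wendt manifold. The group preserves the fields
\[
U:=\cos z\,\pd_x+2^{1/4}\sin z\,\pd_y\,,\qquad V:=-\sin z\,\pd_x+2^{1/4}\cos z\,\pd_y\,,\qquad\pd_z
\]
up to a sign, so for each $s>0$ there is a metric~$h_s$ on~$M_3$ that makes $\sqrt{s+1}\,U$, $\sqrt s\,V$ and~$\pd_z$ orthonormal.

\begin{proposition}\label{P.d3}
The manifold $(M_3,h_s)$ has simple spectrum for all $s>0$ outside a countable set.
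\end{proposition}

\begin{proof}
The Riemannian measure is a constant multiple of $dx\,dy\,dz$ and the three fields are divergence-free, so
\[
\De=s\,(\pd_x^2+\sqrt2\,\pd_y^2)+U^2+\pd_z^2\,.
\]
On functions of the form $e^{i(k_1x+k_2y)}f(z)$, the operator $-\De$ acts as $sq_k+L_k$, where
\[
q_k:=k_1^2+\sqrt2\,k_2^2\,,\qquad L_k:=-\pd_z^2+q_k\cos^2(z-z_k)
\]
and $z_k$ is the polar angle of $(k_1,2^{1/4}k_2)$. The group acts on~$k\in\ZZ^2$ through all four sign changes, so an invariant function is determined by its Fourier components with $k_1,k_2\geq0$. For these~$k$ the numbers~$q_k$ are pairwise distinct.

When $k\neq0$, the eigenvalues of $L_k$ on $\RR/2\pi\ZZ$ are simple by Ince's theorem. The component with $k=0$ is an even function of~$z$, and $L_0=-\pd_z^2$ has simple eigenvalues on even functions. Hence a multiple eigenvalue can only occur if
\[
s\,(q_k-q_{k'})=\nu'-\nu
\]
for some $k,k'$ with $q_k\neq q_{k'}$ and some $\nu\in\spec L_k$, $\nu'\in\spec L_{k'}$. As the operators~$L_k$ do not depend on~$s$, this excludes only countably many values.
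\end{proof}

What prevents us from specifying~$s$ is that we have no analogue of Lemma~\ref{L.real} for the eigenvalues of the Mathieu operator.

\section{Homogeneous covers and failure of simplicity}
\label{S.homog}

The universal cover of $(M_d,g_\te)$ is homogeneous by Remark~\ref{R.product}. In this section we show that one could not have asked the same of a finite cover.

\begin{theorem}\label{T.homog}
If a closed Riemannian manifold $M$ has a finite Riemannian cover that is homogeneous, then $M$ does not have simple spectrum.
\end{theorem}

The proof rests on a lemma that also explains why an involution like~$\tau$ has to appear in constructions of this kind.

\begin{lemma}\label{L.Killing}
Let $F$ be a finite group of isometries acting freely on a closed Riemannian manifold~$N$. If $N/F$ has simple spectrum, there is some $f\in F$ such that $f_*K=-K$ for every Killing field~$K$ of~$N$.
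\end{lemma}

\begin{proof}
Fix a Killing field~$K$. For each odd $j\geq1$, the differential operator
\[
D_j:=\sum_{f\in F}(f_*K)^j
\]
descends to~$N/F$, has real coefficients, is antisymmetric and commutes with the Laplacian. It preserves each real eigenspace, and an antisymmetric operator on a real line is zero. Thus $\langle D_ju,\phi\rangle=-\langle u,D_j\phi\rangle=0$ for every smooth function~$u$ and every eigenfunction~$\phi$ on~$N/F$, so $D_j=0$.

Taking principal symbols, we find that $\sum_{f}\xi(f_*K)^j=0$ for all $\xi\in T^*N$ and all odd~$j$. The finite families of real numbers $\{\xi(f_*K)\}_{f\in F}$ and $\{-\xi(f_*K)\}_{f\in F}$ then have the same power sums, so they agree up to a permutation. In particular, each covector annihilates at least one of the Killing fields $K+f_*K$.

The zero set of a nontrivial Killing field is closed and nowhere dense. If all the fields $K+f_*K$ were nontrivial, there would be a point where none of them vanishes, and a covector at that point annihilating none of them. Hence $f_*K=-K$ for some $f\in F$. A real vector space is not a finite union of proper subspaces, so one element~$f$ serves for all~$K$.
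\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.homog}]
A finite connected cover of a closed homogeneous manifold is homogeneous, because the lifted Killing fields span every tangent space. Passing to a normal cover, we can therefore write $M=N/F$ as in Lemma~\ref{L.Killing} with $N$ homogeneous. If $M$ had simple spectrum, some $f\in F$ would act as $-1$ on the Lie algebra of Killing fields of~$N$. This algebra is nonzero, so $f$ is not the identity, and it is abelian because $f_*$ preserves brackets. Thus a torus acts transitively on~$N$ by isometries, and $N$ is a flat torus. Since $f$ reverses all the constant vector fields, it is of the form $f(x)=x_0-x$. This map has a fixed point, contradicting the fact that $F$ acts freely.
\end{proof}

\section{Proof of Theorem~\ref{T.main2}}
\label{S.main2}

For the first assertion, write $a=(s,s+r_2,s+r_3)$ and fix $r_2,r_3$ such that $0,r_2,r_3$ are distinct. By Proposition~\ref{P.spec}, the eigenvalues of~$g_{B,a}$ are
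\[
|Bk|^2+s\,\ell(\ell+1)+\mu\,,\qquad(k,\ell)\in\cK\,,\quad\mu\in\spec H_\ell(0,r_2,r_3)\,.
\]
Those that correspond to the same element of~$\cK$ are distinct by Lemma~\ref{L.top}. The difference of two eigenvalues that correspond to different elements of~$\cK$ is
\[
|Bk|^2-|Bk'|^2+s\,\big[\ell(\ell+1)-\ell'(\ell'+1)\big]+\mu-\mu'\,,
\]
which is a polynomial in $(B,s)$. It could only be constant if $\ell=\ell'$ and $(b\cdot k)^2=(b\cdot k')^2$ for all $b\in\RR^{n+1}$, that is, if $(k',\ell')=(\pm k,\ell)$. Hence it vanishes on a set of measure zero. There are countably many such polynomials, so the spectrum is simple for almost every~$(B,s)$. The set of parameters with simple spectrum is measurable, because the eigenvalues depend continuously on them, and the assertion follows from Fubini's theorem.

For the second assertion, note that the matrix $B^{T}B$ of the form~$Q_B$ has order $n+1$ and rank~$n$. If it is proportional to a rational matrix, its kernel contains a nonzero vector $\kappa\in\ZZ^{n+1}$. Then $B\kappa=0$, and $\kappa_{n+1}\neq0$ because the first $n$ columns of~$B$ are independent. The pairs $(j\kappa,\ell)$ with $1\leq j\leq\ell/|\kappa_{n+1}|$ are distinct elements of~$\cK$, and $Q_B(j\kappa)=0$. By Proposition~\ref{P.spec}, each eigenvalue of $H_\ell(a)$ is therefore a Laplace eigenvalue of multiplicity at least $\lfloor\ell/|\kappa_{n+1}|\rfloor$, which tends to infinity with~$\ell$. This completes the proof.

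\section{Applications to gaps between eigenvalues}
\label{S.gaps}

We close with the quantitative form of Theorem~\ref{T.main} announced in the Introduction. The lower bound is an instance of Liouville's inequality, and the upper bound reflects the familiar tunneling between the two senses of rotation of a top about a stable axis.

\begin{theorem}\label{T.gaps}
Let $d\geq4$ and $\te=2^{1/p}$, with $p>2d-4$ prime. There are positive constants $C,c$, depending only on $d$ and~$p$, such that the eigenvalues of $(M_d,g_\te)$ satisfy
\[
\la_j-\la_{j-1}\geq e^{-C\la_j\log(2+\la_j)}
\]
for all $j\geq1$, while $\la_j-\la_{j-1}\leq e^{-c\sqrt{\la_j}}$ for infinitely many~$j$.
\end{theorem}

\begin{proof}
Write $\la_j=\la(k,\ell,\mu)$ and $\la_{j-1}=\la(k',\ell',\mu')$ as in~\eqref{eigen}. Since $\mu\geq0$, both $\te\ell(\ell+1)$ and $|Bk|^2$ are at most~$\la_j$. As $|k_{n+1}|\leq\ell$ and the first $n$ columns of~$B$ are independent, it follows that $|k|^2+\ell^2\leq C\la_j$. The same bound holds for $(k',\ell')$.

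By Theorem~\ref{T.main} and Lemma~\ref{L.real}, $\de:=\la_j-\la_{j-1}$ is a nonzero algebraic integer. It belongs to $\QQ(\te,\mu,\mu')$, so its degree is at most
\[
p\,(2\ell+1)(2\ell'+1)\leq C\la_j\,,
\]
where we have used that $\la_j\geq\la_1>0$. The conjugates of~$\te$ have modulus~$\te$, so by~\eqref{eigen} and Lemma~\ref{L.real} all the conjugates of~$\de$ have modulus at most $C(2+\la_j)$, with $C\geq1$. The product of these conjugates is a nonzero integer. Therefore $\de\geq[C(2+\la_j)]^{-C\la_j}$, which gives the lower bound.

For the upper bound, take an even $\ell\geq8$ and set $L:=\ell(\ell+1)$. By~\eqref{ladder} and~\eqref{tridiag}, the matrix of~$A_\ell$ in the basis~$\{e_m\}$ has diagonal entries $\frac32m^2+\frac12L$. Its other nonzero entries join $m$ to $m\pm2$ and have modulus at most~$L/4$. Let $\mu$ be the largest eigenvalue, so that $\mu\geq\frac32\ell^2+\frac12L$, and let $v=\sum_mv_me_m$ be a corresponding unit eigenvector. For $|m|\leq\ell/2$ one has $\mu-\frac32m^2-\frac12L\geq\frac98\ell^2\geq L$, and the eigenvalue equation yields
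\[
|v_m|\leq\tfrac12\max\big(|v_{m-2}|,|v_{m+2}|\big)\,.
\]
Iterating, we obtain $|v_m|\leq2^{-\lfloor\ell/4\rfloor}$ for $|m|\leq2$.

Since $\mu$ is simple, $v$ is an eigenvector of $\rho_\ell(\si_1)$, so $|v_m|=|v_{-m}|$. Define the operator~$S$ by $Se_m:=\sgn(m)\,e_m$. The vector $w:=Sv$ is then orthogonal to~$v$, and $|w|^2=1-|v_0|^2\geq\frac12$. The only nonzero entries of the commutator $[A_\ell,S]$ have both indices in $[-2,2]$, so
\[
|(A_\ell-\mu)w|=\big|[A_\ell,S]v\big|\leq CL\,2^{-\ell/4}\,.
\]
By the spectral theorem, applied in the orthogonal complement of~$v$, the second largest eigenvalue~$\mu'$ of~$A_\ell$ satisfies $\mu-\mu'\leq CL\,2^{-\ell/4}$. As $\ell$ is even, $(0,\ell)\in\cK$, so $\te L+\mu'$ and $\te L+\mu$ are eigenvalues of $(M_d,g_\te)$. Both are comparable with~$\ell^2$, and letting $\ell\to\infty$ finishes the proof.
\end{proof}

\end{document}
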